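\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\N}{\mathbb N}
\newcommand{\sub}{\subseteq}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Borel maps, calibrated $\sigma$-ideals and $G_\delta$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be a calibrated $\sigma$-ideal on a compactum and let $f$ be a Borel map from a set not in $I$ to a compactum $Y$. R.~Pol and P.~Zakrzewski proved that, under natural assumptions on $Y$, one has $f^{-1}(C)\notin I$ for some compact set $C$ which is meager, or zero-dimensional, or of finite measure. We give a short proof of their theorem, deriving the three assertions from one statement about covers of $Y$ by $G_\delta$-sets. The proof uses neither Hurewicz systems, nor Solecki's covering theorem, nor transfinite dimension.
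\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns a theorem of Pol and Zakrzewski \cite{PZ}, which continues their investigations in \cite{P}, \cite{PZ2} and is closely related to the work of Sabok and Zapletal \cite{Sa}, \cite{SZ}, \cite{Z} on forcing with $\sigma$-ideals generated by closed sets.

By a \emph{compactum} we mean a compact metrizable space. A non-empty family $I$ of Borel sets in a compactum $X$ is a \emph{$\sigma$-ideal on $X$} if countable unions and Borel subsets of its members are again in $I$. Following Kechris, Louveau and Woodin \cite{KLW}, we call $I$ \emph{calibrated} if
\begin{itemize}
\item each member of $I$ is covered by countably many compact members of $I$, and
\item whenever $K\notin I$ and $K_0,K_1,\ldots\in I$ are compact, some compact subset of $K\setminus\bigcup_n K_n$ is not in $I$.
\end{itemize}
A space is \emph{countable-dimensional} if countably many zero-dimensional subsets cover it.

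Our aim is a simple proof of the following result, \cite[Theorem 1.1]{PZ}.

\begin{theorem}[Pol and Zakrzewski]\label{main}
Suppose that $X$ and $Y$ are compacta with no isolated points, $I$ is a calibrated $\sigma$-ideal on $X$ to which all singletons belong, $B\sub X$ is a Borel set not in $I$, and $f:B\to Y$ is a Borel map.
\begin{enumerate}
\item[(i)] We have $f^{-1}(C)\notin I$ for some compact set $C$ meager in $Y$.
\item[(ii)] If $Y$ is countable-dimensional, then $f^{-1}(C)\notin I$ for some zero-dimensional compact set $C\sub Y$.
\item[(iii)] If $\mu$ is a $\sigma$-finite nonatomic Borel measure on $Y$, then $f^{-1}(C)\notin I$ for some compact set $C\sub Y$ with $\mu(C)<\infty$.
\end{enumerate}
\end{theorem}

In the language of forcing, (i) is a statement about not adding Cohen reals, cf.\ \cite{SZ}. Results of this kind were obtained by Sabok \cite{Sa} for the $\sigma$-ideal generated by closed null sets, and by Zapletal \cite{Z}, who used calibration for a $\sigma$-ideal coming from dimension theory. Assertion (ii) served in \cite{PZ} to settle a question from \cite{Z}, after a partial solution in \cite{P}.

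The proof in \cite{PZ}, the only proof of the whole theorem known to us, begins with Solecki's covering theorem \cite{S1}, which provides a $G_\delta$-set not in $I$ on which $f$ is continuous. It then builds a generalized Hurewicz system, a tree of open sets and compacta in $X$, together with a matching tree in $Y$. This yields a set $P\notin I$ and an exact description of $\overline{f(P)}$, from which the smallness of $\overline{f(P)}$ is deduced by a separate argument in each of the three cases.

We shall proceed in the opposite order: a small $G_\delta$-set is fixed first, and $C$ is constructed inside it. The structure of $C$ then plays no role, and a single construction covers all cases.

\begin{theorem}\label{covers}
Let $X$ and $Y$ be compacta, $I$ a calibrated $\sigma$-ideal on $X$, and $f:B\to Y$ a Borel map on a Borel set $B\sub X$ not in $I$. For each $n\in\N$, let $\HH_n$ be a countable cover of $Y$ by $G_\delta$-sets.

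Then there are compact sets $M_n\sub Y$, each contained in a member of $\HH_n$, such that every $G_\delta$-set $H$ in $Y$ with $\bigcup_n M_n\sub H$ contains a compact set $C$ with $f^{-1}(C)\notin I$.
\end{theorem}

Section \ref{sec:prelim} contains three lemmas, which are combined in Section \ref{sec:covers} to prove Theorem \ref{covers}. In Sections \ref{sec:i}, \ref{sec:ii} and \ref{sec:iii} we obtain Theorem \ref{main} by choosing suitable $\HH_n$ and $H$. The origins of the ideas involved are discussed in Section \ref{sec:comments}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,\ldots\}$, and $2^{\N}$ is the Cantor set. Apart from the Baire category theorem, we shall need only the following textbook facts, where $X$ and $Y$ are compacta.

\begin{enumerate}
\item[(F1)] The graph of a Borel map from a Borel subset of $X$ to $Y$ is the projection of a $G_\delta$-set in $X\times Y\times 2^{\N}$, cf.\ \cite[12.4 and 14.3]{K}.
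\item[(F2)] Each zero-dimensional set in $Y$ is contained in a zero-dimensional $G_\delta$-set, and a countable union of zero-dimensional compact sets in $Y$ is zero-dimensional, cf.\ \cite[1.2.14 and 1.3.1]{E}.
\item[(F3)] If $\nu$ is a finite Borel measure on $Y$, each Borel set $A\sub Y$ is contained in a $G_\delta$-set $A^*$ with $\nu(A^*\setminus A)=0$, cf.\ \cite[17.10]{K}.
\end{enumerate}

The first lemma replaces a Borel map by two continuous maps on a compactum.

\begin{lemma}\label{graph}
Let $X$, $Y$, $I$ and $f:B\to Y$ be as in Theorem \ref{covers}. There are a non-empty compactum $Z$, a dense $G_\delta$-set $G$ in $Z$ and continuous maps $p:Z\to X$, $q:Z\to Y$ such that
\begin{enumerate}
\item[(1)] $p(z)\in B$ and $f(p(z))=q(z)$ for $z\in G$,
\item[(2)] $p(\overline V)\notin I$ for each non-empty open set $V$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the projections of $T=X\times Y\times2^{\N}$ onto $X$ and $Y$. By (F1), there is a $G_\delta$-set $G_0$ in $T$ which projects onto the graph of $f$. Call $A\sub T$ \emph{negligible} if $p(A)$ is contained in a member of $I$. Since $p(G_0)=B$, the set $G_0$ is not negligible.

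Let $R$ be the union of all negligible relatively open subsets of $G_0$. Countably many of them cover $R$, so $R$ is negligible, and $G=G_0\setminus R$ is a non-empty $G_\delta$-set in $T$. If $W$ is open in $T$ and $W\cap G$ is negligible, then so is $W\cap G_0\sub (W\cap G)\cup R$, whence $W\cap G_0\sub R$ and $W\cap G=\emptyset$. Thus no non-empty relatively open subset of $G$ is negligible.

Let $Z=\overline G$, and restrict $p$ and $q$ to $Z$. Then (1) holds since $G\sub G_0$, and (2) holds since $\overline V$ contains the non-negligible set $V\cap G$.
\end{proof}

The next lemma is the only place where the second condition in the definition of calibration is used.

\begin{lemma}\label{calibration}
Let $I$ be a calibrated $\sigma$-ideal on a compactum $X$ and let $p:Z\to X$ be a continuous map on a compactum $Z$. Call a compact set $L\sub Z$ \emph{large} if $p(L)\notin I$. If a large set $L_0$ is covered by $G_\delta$-sets $E_0,E_1,\ldots$, then one of the sets $L_0\cap E_k$ contains a large set.
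\end{lemma}

\begin{proof}
Suppose not. We shall find large sets $L_0\supseteq L_1\supseteq\cdots$ with $L_{k+1}\cap E_k=\emptyset$.

Given $L_k$, write $L_k\setminus E_k=\bigcup_i T_i$ with $T_i$ compact. If no $T_i$ were large, calibration would give a compact set $S\sub p(L_k)\setminus\bigcup_i p(T_i)$ not in $I$. The compact set $L_k\cap p^{-1}(S)$ is mapped onto $S$ and misses every $T_i$, so it would be a large subset of $L_0\cap E_k$. Hence some $T_i$ is large, and we take it as $L_{k+1}$.

Large sets are non-empty, so by compactness there is a point in $\bigcap_k L_k$. It belongs to $L_0$ but to no $E_k$, a contradiction.
\end{proof}

The last lemma is purely topological. It takes over the role of the Hurewicz systems.

\begin{lemma}\label{compact}
Let $G$ be a dense $G_\delta$-set in a non-empty compactum $Z$, and let $\LL$ be a family of non-empty compact subsets of $Z$ such that each non-empty open set contains a member of $\LL$. Then every $G_\delta$-set $E\supseteq\bigcup\LL$ contains a compact set $K$ with the following property: if closed sets $F_0,F_1,\ldots$ cover $K\cap G$, then some $F_j$ contains a member of $\LL$.
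\end{lemma}

\begin{proof}
Write $E=\bigcap_n W_n$ with $W_n$ open, and $Z\setminus G=\bigcup_n N_n$ with $N_0\sub N_1\sub\cdots$ closed and nowhere dense. Let $U_0,U_1,\ldots$ list a countable base of non-empty open sets in $Z$, each occurring infinitely often.

Starting from $A_0=\emptyset$ and $O_0=Z$, we define compact sets $A_n$ and open sets $O_n$ with $A_n\sub O_n\cap E$. If $U_n\cap O_n=\emptyset$, let $A_{n+1}=A_n$. Otherwise, the open set $(U_n\cap O_n)\setminus N_n$ is non-empty, so it contains some $L\in\LL$, and we let $A_{n+1}=A_n\cup L$. In both cases $A_{n+1}$ is a compact subset of $O_n\cap E$, and we choose an open set $O_{n+1}$ with
$$
A_{n+1}\sub O_{n+1}\sub\overline{O_{n+1}}\sub O_n\cap W_n .
$$

The set $K=\bigcap_n O_n=\bigcap_n\overline{O_n}$ is compact and contained in $E$. As the sets $A_n$ increase and the sets $O_n$ decrease, $K$ contains every $A_n$. In particular $K\supseteq A_1\ne\emptyset$. Moreover, if $U_n$ meets $K$, then it meets $O_n$, and therefore
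\begin{enumerate}
\item[(3)] if $U_n\cap K\neq\emptyset$, then $(U_n\cap K)\setminus N_n$ contains a member of $\LL$.
\end{enumerate}

Now let closed sets $F_j$ cover $K\cap G$. The sets $F_j$ and $N_m$ together cover $K$, so by the Baire category theorem there is a basic set $U$ such that $U\cap K$ is non-empty and lies in one of them. It cannot lie in $N_m$, as we see by applying (3) to some $n\ge m$ with $U_n=U$. Hence it lies in some $F_j$, and by (3) this $F_j$ contains a member of $\LL$.
\end{proof}

\section{Proof of Theorem \ref{covers}}\label{sec:covers}

Take $Z$, $G$, $p$, $q$ from Lemma \ref{graph}, and let $V_0,V_1,\ldots$ list a base of non-empty open sets in $Z$. By (2), $\overline{V_n}$ is large, and it is covered by the $G_\delta$-sets $q^{-1}(A)$, $A\in\HH_n$. Lemma \ref{calibration} gives a compact set $L_n\sub\overline{V_n}$ such that $p(L_n)\notin I$ and the compact set
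$$
M_n=q(L_n)
$$
is contained in a member of $\HH_n$. Each non-empty open set in $Z$ contains some $\overline{V_n}$, and hence some $L_n$.

Let $H\supseteq\bigcup_n M_n$ be a $G_\delta$-set in $Y$. Apply Lemma \ref{compact} to $\LL=\{L_n:n\in\N\}$ and $E=q^{-1}(H)$, and let $K$ be the resulting compact set. Then $C=q(K)$ is a compact subset of $H$ and, by (1),
$$
p(K\cap G)\sub f^{-1}(C).
$$

Suppose that $f^{-1}(C)\in I$, and cover this set by compact sets $S_0,S_1,\ldots\in I$. The closed sets $p^{-1}(S_j)$ cover $K\cap G$, so one of them contains some $L_n$. But then $p(L_n)\sub S_j$, which is impossible as $p(L_n)\notin I$. \qed

\section{Proof of Theorem \ref{main} (i)}\label{sec:i}

Let $D$ be a countable dense set in $Y$, and let each $\HH_n$ consist of $Y\setminus D$ and the singletons $\{d\}$, $d\in D$. These are $G_\delta$-sets with empty interior, since $Y$ has no isolated points. The compact sets $M_n$ given by Theorem \ref{covers} are therefore nowhere dense. By the Baire category theorem, $Y\setminus\bigcup_n M_n$ contains a countable set $D'$ dense in $Y$.

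The $G_\delta$-set $H=Y\setminus D'$ contains every $M_n$, so it contains a compact set $C$ with $f^{-1}(C)\notin I$. Since $C$ misses $D'$, it is nowhere dense. \qed

\section{Proof of Theorem \ref{main} (ii)}\label{sec:ii}

By (F2), $Y$ has a countable cover by zero-dimensional $G_\delta$-sets, and we let each $\HH_n$ be this cover. The compact sets $M_n$ given by Theorem \ref{covers} are zero-dimensional. By (F2) again, $\bigcup_n M_n$ is zero-dimensional and lies in a zero-dimensional $G_\delta$-set $H$. The compact set $C\sub H$ with $f^{-1}(C)\notin I$ is as required. \qed

\section{Proof of Theorem \ref{main} (iii)}\label{sec:iii}

Let $Y=\bigcup_i Y_i$, where the sets $Y_i$ are Borel and $\mu(Y_i)<\infty$. The finite measure
$$
\nu(A)=\sum_i 2^{-i}\,\frac{\mu(A\cap Y_i)}{1+\mu(Y_i)}
$$
has the same null sets as $\mu$. Hence, by (F3), each Borel set $A\sub Y$ lies in a $G_\delta$-set $A^*$ with $\mu(A^*)=\mu(A)$.

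Fix $n$ and $i$. Since $\mu$ vanishes on points and $\mu(Y_i)<\infty$, each point of $Y$ has an open neighbourhood $V$ with $\mu(V\cap Y_i)<2^{-n}$, and finitely many such neighbourhoods cover $Y$. Collecting the corresponding sets $(V\cap Y_i)^*$ for all $i$, we get a countable cover $\HH_n$ of $Y$ by $G_\delta$-sets of $\mu$-measure less than $2^{-n}$.

The sets $M_n$ given by Theorem \ref{covers} satisfy $\mu(M_n)<2^{-n}$, so $H=(\bigcup_n M_n)^*$ has $\mu(H)\le2$. The compact set $C\sub H$ with $f^{-1}(C)\notin I$ is as required. \qed

\section{Comments}\label{sec:comments}

\subsection{Relation to earlier arguments}
The plan of using calibration to find, near every point, a compact set not in $I$ that corresponds to a small compact set in $Y$ is taken from \cite[Sections 3--5]{PZ}. The correspondence is expressed there by compact-valued maps, whose values are the sections of closures of pieces of the graph of $f$. Our $Z$ is a variant of such a closure.

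Passing to a $G_\delta$-set that projects onto a given set, and discarding its negligible open parts, are standard devices, cf.\ \cite{K}, \cite{S1}, \cite{Sa}. Since our argument never needs $p$ to be injective on $G$, they suffice in place of Solecki's theorem.

For $p$ the identity, Lemma \ref{calibration} is a known property of calibrated $\sigma$-ideals, cf.\ \cite{KLW} and \cite[Chapter VI]{KL}.

Lemma \ref{compact} descends from the Hurewicz-type constructions in \cite{KLW}, \cite{S1} and \cite{PZ}, and ends with the same Baire category argument. Building a set outside the ideal in finite stages, while keeping its image away from a growing open set, is also the method of Sabok and Zapletal \cite[Section 3]{SZ} for showing that certain tree forcings add no Cohen reals. What makes Lemma \ref{compact} short is that $K$ only has to lie in $E$. The sets added at different stages may overlap, and neither their diameters nor their limit points have to be controlled.

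\subsection{Other families of small compacta}
Solecki \cite{S2} singled out the following property $(*)$ of an ideal $J$ of compact subsets of $Y$: the union of any countably many members of $J$ lies in a $G_\delta$-set all of whose compact subsets are in $J$. This is the property of nowhere dense and of zero-dimensional compacta used in Sections \ref{sec:i} and \ref{sec:ii}. In the same way, Theorem \ref{covers} yields $C\in J$ with $f^{-1}(C)\notin I$ whenever $J$ satisfies $(*)$ and $Y$ is a countable union of $G_\delta$-sets all of whose compact subsets are in $J$.

\subsection{The assumptions of Theorem \ref{main}}
We did not use that $X$ has no isolated points or that $I$ contains the singletons. The absence of isolated points in $Y$ was needed only for (i).

\end{document}
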